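\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\calA{\mathcal A}
\def\calB{\mathcal B}
\def\calI{\mathcal I}
\def\calE{\mathcal E}
\def\eps{\varepsilon}
\def\Epad{\calE^{\mathrm{Pad}}}
\def\Erat{\calE^{\mathrm{rat}}}
\DeclareMathOperator{\artanh}{artanh}

\title[Optimal time stepping for fractional powers]
{Optimal Time Stepping for Fractional Powers of Elliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Pad\'e time stepping method of Duan, Lazarov and Pasciak for
$\calA_h^\alpha u_h=f_h$, $0<\alpha<1$, allowing arbitrary time meshes and a
different degree on each step. We determine the least number of linear solves
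that gives accuracy $\eps$, up to $o(\log(1/\eps))$ and uniformly in the
condition number. Without a bound on the condition number, the least error with
$n$ solves is asymptotic to $C_\alpha n^{-\alpha/2}(\sqrt2-1)^{\sqrt{8\alpha n}}$,
with $C_\alpha$ explicit. For a fixed degree $m$, a graded mesh with $K$ steps gives
the optimal order $K^{-2m}$, with no logarithmic factor and no smoothness of
the data. The lower bound shows that Pad\'e steps cannot attain the rate of best
rational approximation. We prove that the two-level scheme of Vabishchevich does
attain it if the weight varies from step to step: with $n$ steps it is at least as
accurate as the best rational approximant of degree $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and problem formulation}
Let $\calA$ be a symmetric, positive definite, second order elliptic operator on a
bounded domain $\Omega$, and let $0<\alpha<1$. A finite element discretization of
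$\calA^\alpha u=f$ leads to the problem of computing
\[
u_h=\calA_h^{-\alpha}f_h ,
\]
where $\calA_h$ is the Galerkin approximation of $\calA$ on a space $V_h$ and $f_h$ is
the $L^2(\Omega)$-projection of $f$ onto $V_h$; see \cite{BP}. Practical algorithms
reduce this problem to linear systems with shifted operators $\calA_h+c\,\calI$. We
measure their cost by the number of such solves.

Throughout, $\|\cdot\|$ is the $L^2(\Omega)$-norm and the spectrum of $\calA_h$ lies in
$[\delta,\kappa\delta]$, with $\delta>0$. The ratio $\kappa$ grows without bound as
the spatial mesh is refined, so estimates that are uniform in $\kappa$ are of
particular interest. We allow $\kappa=\infty$, in which case $[1,\kappa]$ means
$[1,\infty)$.

\subsection{The method of Vabishchevich and earlier results}
Put $\calB=\calA_h-\delta\calI$. Vabishchevich \cite{V} observed that $u_h=U(1)$,
where $U(t)=(\delta\calI+t\calB)^{-\alpha}f_h$ solves
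\[
(\delta\calI+t\calB)U'+\alpha\calB U=0,\qquad U(0)=\delta^{-\alpha}f_h .
\]
Take a mesh $0=t_0<\dots<t_K=1$, with $k_j=t_j-t_{j-1}$, and $U_0=U(0)$. The weighted
two-level scheme for this problem is
\begin{equation}\label{weighted}
\big(\delta\calI+(t_{j-1}+\sigma_jk_j)\calB\big)\frac{U_j-U_{j-1}}{k_j}
+\alpha\calB\big(\sigma_jU_j+(1-\sigma_j)U_{j-1}\big)=0 .
\end{equation}
With a constant weight it is of order at most two; see \cite{V,CV2}, and \cite{CV3} for
three-level schemes.

Duan, Lazarov and Pasciak \cite{DLP} obtained higher order from the diagonal Pad\'e
approximant $r_m(z)$ of $(1+z)^{-\alpha}$, of type $(m,m)$. With a degree $m_j\ge1$
chosen for each step, their recurrence reads
\begin{equation}\label{scheme}
U_j=r_{m_j}\big(k_j\calB(\delta\calI+t_{j-1}\calB)^{-1}\big)U_{j-1},\qquad j=1,\dots,K .
\end{equation}
We call \eqref{scheme} a \emph{Pad\'e scheme}. It uses $n=\sum_jm_j$ solves, and for
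$m_j=1$ it coincides with \eqref{weighted} with $\sigma_j=1/2$.

The main theorem of \cite{DLP} concerns a fixed degree $m$ and a geometrically refined
mesh. For fixed $\delta$ it gives
\begin{equation}\label{old}
\|u_h-U_K\|\le C\big((1+\log\kappa)/K\big)^{2m}\|f_h\| .
\end{equation}
Duan \cite{D} later analyzed convergence in $m$ and proved
\begin{equation}\label{duan}
\|u_h-U_K\|\le C\delta^{-\alpha}\,32^{-n/\lceil\log_2\kappa\rceil}\|f_h\| .
\end{equation}
To our knowledge this is the best previous bound for \eqref{scheme}. Both
estimates degenerate as $\kappa\to\infty$, and neither says what the method can do at best.

All these schemes are rational approximations of $\lambda^{-\alpha}$, as emphasized by
Hofreither \cite{H}. The natural benchmark is therefore the error $\Erat_n(\kappa)$ of best
uniform approximation of $\lambda^{-\alpha}$ on $[1,\kappa]$ by real rational functions of type
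$(n,n)$, which underlies the solvers of \cite{HLMM}. Stahl \cite{S} proved that
\begin{equation}\label{stahl}
\Erat_n(\infty)\sim4^{1+\alpha}\sin(\pi\alpha)\,e^{-2\pi\sqrt{\alpha n}} .
\end{equation}

\subsection{Our contributions}
Our main result, Theorem~\ref{t:main}, gives the least number of solves with which a Pad\'e
scheme reaches accuracy $\eps$. The minimum is over all meshes and all degrees, and the
remainder is $o(\log(1/\eps))$ uniformly for $1<\kappa\le\infty$. For $\kappa=\infty$ it
follows that the least error with $n$ solves satisfies
\[
\Epad_n\sim C_\alpha\,n^{-\alpha/2}\,(\sqrt2-1)^{\sqrt{8\alpha n}},
\]
with an explicit $C_\alpha$ (Corollary~\ref{c:main}). In the range
$1\ll\log\kappa\ll\log(1/\eps)$, the count $0.416\ldots\log\kappa\log(1/\eps)$ given by
\eqref{duan} is replaced by the optimal $0.321\ldots\log\kappa\log(1/\eps)$.

The schemes that attain these bounds are explicit. Their meshes are asymptotically geometric
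with ratio $(\sqrt2-1)^2$, and the degree grows by about $\alpha$ per step. This ratio,
together with linearly growing degrees, is familiar from the work of DeVore and Scherer \cite{DS}
and Gui and Babu\v ska \cite{GB} on piecewise polynomial approximation of $x^\beta$. In our
problem the errors of the steps add up, and the sharp constant requires an averaging argument over
neighboring steps.

For a fixed degree, Theorem~\ref{t:graded} removes the logarithm from \eqref{old} by the
standard device of algebraic grading, and shows that the resulting order is optimal.

The exponent of $\Epad_n$ is $-2.49\ldots\sqrt{\alpha n}$. Hence no Pad\'e scheme attains
\eqref{stahl}. Theorem~\ref{t:weighted} shows that time stepping itself is not the obstacle:
for every $n$ and $\kappa$, scheme \eqref{weighted} with $n$ steps and suitable weights
has error at most $\Erat_{n-1}(\kappa)$. Finally, Section~\ref{s:fem} treats the total finite
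element error and extends the bounds for Pad\'e schemes to non-symmetric operators.

\section{Pad\'e approximations}

In this section we estimate the relative error of $r_m$ uniformly in the degree and in the
argument. For $w>0$ set
\[
g_m(w)=\log\big(e^{\alpha w}r_m(e^w-1)\big),\qquad
\eta(w)=\log\coth(w/4),\qquad \mu=2m+1 .
\]
The function $\eta$ is decreasing, and
\begin{equation}\label{eta}
\cosh\eta(w)=\coth(w/2),\qquad \sinh\eta(w)\,\sinh(w/2)=1,\qquad \eta(w)\ge2e^{-w/2}.
\end{equation}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\alpha$.

The representation of $r_m$ by Jacobi polynomials, its monotonicity and the sign of its error
appear in \cite{D}. The expansion of $\Pi_m$ below is a case of Bailey's product formula \cite{Ba}.
We include a direct proof.

\begin{proposition}\label{p:der}
Let $X=\coth(w/2)$ and $Z=X^2-1=\sinh^{-2}(w/2)$. Then $g_m(0+)=0$ and
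\[
g_m'(w)=\frac{\alpha}{\Pi_m},\qquad \Pi_m=\sum_{k=0}^m\pi_kZ^k,\qquad
\pi_k=\prod_{i=1}^k\frac{(i-\frac12)(m+i)(m+1-i)}{i\,(i^2-\alpha^2)} .
\]
As a polynomial in $X$, $\Pi_m$ has all its zeros in $(-1,1)$.
\end{proposition}

\begin{proof}
Let $P_\pm$ be the Jacobi polynomials of degree $m$ with parameters $(\pm\alpha,\mp\alpha)$,
normalized by $P_\pm(1)=1$. Their zeros lie in $(-1,1)$, $P_-(X)$ is a multiple of $P_+(-X)$, and
\[
(X^2-1)P_\pm''+2(X\pm\alpha)P_\pm'=m(m+1)P_\pm ;
\]
see \cite[Chapter IV]{Sz}. Since $dX/dw=-Z/2$, both functions
$u_\pm(w)=e^{\mp\alpha w/2}P_\pm(X)$ solve $u''=Vu$ with $4V=m(m+1)Z+\alpha^2$. Their
Wronskian $u_+u_-'-u_-u_+'$ is constant, and letting $w\to\infty$ shows that it equals $\alpha$.
The product $\Pi_m=u_+u_-=P_+P_-$ is even in $X$. It is thus a polynomial of degree $m$ in $Z$,
with constant term $1$.

Choose $a$ so that $aP_-/P_+\to1$ as $X\to\infty$, and let $g=\log(au_-/u_+)$. Then $g(0+)=0$ and
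$g'=\alpha/\Pi_m=O(w^{2m})$. With $z=e^w-1$ we have $X=1+2/z$. So $aP_-/P_+$ is a rational
function of $z$ of type $(m,m)$, equal to $(1+z)^{-\alpha}e^g=(1+z)^{-\alpha}+O(z^{2m+1})$. It
is therefore $r_m$, and $g=g_m$.

Finally, a product of two solutions of $u''=Vu$ satisfies $\Pi_m'''=4V\Pi_m'+2V'\Pi_m$. Inserting
\[
(Z^k)'=-kXZ^k,\qquad (Z^k)'''=-X\big(k^3Z^k+k(k+\tfrac12)(k+1)Z^{k+1}\big)
\]
and comparing coefficients gives
$k(k^2-\alpha^2)\pi_k=(k-\frac12)(m+k)(m+1-k)\pi_{k-1}$.
\end{proof}

As all $\pi_k$ are positive, $g_m'$ increases from $0$ to $\alpha$. Hence $g_m$ is positive,
increasing and convex, and $r_m$ is decreasing on $[0,\infty)$. Moreover $g_m(w)\le C_mw^{2m+1}$ for all
$w$, and the reverse inequality holds for $w\le1$ with another constant.

Large degree asymptotics of the Pad\'e error were used in \cite{AN}. We need the following
two-sided bound, which holds for every degree.

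\begin{proposition}\label{p:two}
For all $m\ge1$ and $w>0$, the quotient $g_m(w)/\artanh(e^{-\mu\eta(w)})$ lies between $4\alpha$ and
$2\sin\pi\alpha$. As $m\to\infty$ it tends to $2\sin\pi\alpha$, uniformly for $w$ in bounded sets.
In particular, $g_m(w)\ge ce^{-\mu\eta(w)}$ for all $w$, and for $w\le W$,
\[
g_m(w)\le C_We^{-\mu\eta(w)},\qquad
g_m(w)=(2\sin\pi\alpha+o(1))\,e^{-\mu\eta(w)}\quad(m\to\infty).
\]
\end{proposition}

\begin{proof}
Mark the quantities for $\alpha=1/2$ with a star. With $b=\sqrt{1+z}$,
\[
r_m^*(z)=\frac{(b+1)^\mu+(b-1)^\mu}{b\,\big((b+1)^\mu-(b-1)^\mu\big)},
\]
because the right side is of type $(m,m)$ in $z$ and equals $1/b+O(z^\mu)$. Thus
$g_m^*(w)=2\artanh(e^{-\mu\eta(w)})$. By Proposition~\ref{p:der}, $\pi_k=d_k\pi_k^*$, where
\[
d_k=\prod_{i=1}^k\frac{i^2-1/4}{i^2-\alpha^2}.
\]
This sequence is monotone, $d_0=1$, and $d_\infty=2\alpha/\sin\pi\alpha$ by the product formula
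for the sine. Hence $g_m'/(g_m^*)'=2\alpha/\bar d$, where $\bar d$ is the mean of $d_0,\dots,d_m$
with weights $\pi_k^*Z^k$. Integration from $0$ gives the first claim.

If $w\le W$, then $Z$ is bounded away from zero. For each fixed $k$, the quotient
$\pi_{k+1}^*Z/\pi_k^*$ then tends to infinity with $m$, uniformly in $w$. So
$\bar d\to d_\infty$ uniformly, and integration gives the second claim.
\end{proof}

\section{The time stepping schemes and their analysis}

After dividing $\calA_h$ by $\delta$ we may assume $\delta=1$. Put $x=\lambda-1$. A Pad\'e scheme
produces $U_K=R(\calA_h)f_h$, where
\begin{equation}\label{rep}
R(\lambda)=\lambda^{-\alpha}e^{\Lambda},\qquad \Lambda=\sum_{j=1}^Kg_{m_j}(w_j),\qquad
w_j=\log\frac{1+t_jx}{1+t_{j-1}x}.
\end{equation}
Let $\calE(\lambda)=R(\lambda)-\lambda^{-\alpha}$. Each $w_j$ increases with $\lambda$, so $R$ is
decreasing. Therefore
\begin{equation}\label{basic}
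\calE(\lambda)\ge\lambda^{-\alpha}\Lambda\ge0,\qquad\text{and}\qquad
\calE(\lambda)\le R(\lambda_*)\quad\text{for }\lambda\ge\lambda_*\ge1 .
\end{equation}
For general $\delta$, expansion in eigenvectors gives
\[
\|u_h-U_K\|\le\delta^{-\alpha}\sup_{1\le\lambda\le\kappa}\calE(\lambda)\,\|f_h\| ,
\]
and this is sharp over all operators with spectrum in $[\delta,\kappa\delta]$. We call the supremum
the \emph{error of the scheme on $[1,\kappa]$}.

\subsection{Fixed degree on graded meshes}

\begin{theorem}\label{t:graded}
Let $m_j=m$ and $t_j=(j/K)^\beta$ with $\beta\ge1$. Let $\gamma\ge0$ and
$p=\min\{2m,\beta(\alpha+\gamma)\}$. Then
\[
\|u_h-U_K\|\le CK^{-p}\|\calA_h^\gamma f_h\| ,
\]
with $C$ depending only on $\alpha,\beta,\gamma,m$ and $\delta$. In particular, $\beta=2m/\alpha$ gives
the bound $CK^{-2m}\|f_h\|$. Conversely, for fixed $\lambda>1$, every mesh with $K$ steps of
degree $m$ has $\calE(\lambda)\ge c_{\alpha,m,\lambda}K^{-2m}$.
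\end{theorem}

\begin{proof}
It suffices to show $\calE(\lambda)\le CK^{-p}\lambda^\gamma$. Let $0<x\le K^\beta$ and
$J=Kx^{-1/\beta}\ge1$. For $j\le J$ we have $w_j\le k_jx\le\beta/J$. For $j>J$ we have
$w_j\le\log(t_j/t_{j-1})\le2\beta/j$. Hence
$\Lambda\le C\sum_jw_j^{2m+1}\le CJ^{-2m}\le CJ^{-p}$. In particular $\Lambda$ is bounded, and
\[
\calE(\lambda)\le C\lambda^{-\alpha}x^{p/\beta}K^{-p}\le C\lambda^\gamma K^{-p}.
\]
For $x>K^\beta$, \eqref{basic} and the bound on $\Lambda$ at $x=K^\beta$ give
\[
\calE(\lambda)\le R(1+K^\beta)\le CK^{-\alpha\beta}\le C\lambda^\gamma K^{-\beta(\alpha+\gamma)}.
\]
For the converse, $\sum_jw_j=\log\lambda$, so convexity gives $\Lambda\ge Kg_m(K^{-1}\log\lambda)$.
\end{proof}

The case $\beta=1$ is the estimate of \cite{DLP} for uniform meshes.

\subsection{Optimal meshes and degrees}
Let $N(\eps,\kappa)$ be the least number of solves of a Pad\'e scheme whose error on $[1,\kappa]$ is at
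most $\eps$. Let $\Epad_n$ be the infimum of the errors on $[1,\infty)$ of Pad\'e schemes with at most
$n$ solves. Put
\[
\ell=\log(1+\sqrt2),\qquad q=e^{2\ell}=3+2\sqrt2,\qquad
M_\alpha=\max_{u>0}\sum_{k\in\mathbb Z}(uq^k)^\alpha e^{-uq^k}.
\]
The maximum exists because the sum is continuous and invariant under $u\mapsto qu$. For $\tau,S>0$ let
\[
\psi(\tau)=\frac{2\ell^2}{\eta(\tau)},\qquad
\Psi(S)=\inf\Big\{\sum_j\psi(\tau_j):\ \tau_j>0,\ \sum_j\tau_j=S\Big\}-S ,
\]
where the sums are finite. We shall see that $0\le\Psi(S)\le C/(1+S)$, so the term with $\Psi$ below
matters only for bounded $\kappa$.

\begin{theorem}\label{t:main}
Let $E=\log(1/\eps)$, $S=\min\{\log\kappa,E/\alpha\}$, and
\[
Y(s)=E-\alpha s-\alpha\log\frac{E-\alpha s}{\ell}+\log(2M_\alpha\sin\pi\alpha).
\]
Then, as $\eps\to0$, uniformly for $1<\kappa\le\infty$,
\begin{equation}\label{main}
4\ell^2N(\eps,\kappa)=\int_0^S\big(Y(s)-\ell\big)\,ds+E\,\Psi(S)+o(E).
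\end{equation}
\end{theorem}

\begin{corollary}\label{c:main}
As $n\to\infty$,
\[
\Epad_n\sim2(\sqrt2-1)\,e^\alpha M_\alpha\sin(\pi\alpha)\,(8\alpha n)^{-\alpha/2}\,
(\sqrt2-1)^{\sqrt{8\alpha n}} .
\]
\end{corollary}

\begin{proof}
For $\kappa=\infty$, \eqref{main} reads $8\alpha\ell^2N=E^2+2E\,b(E)+o(E)$, where
\[
b(E)=\log(2M_\alpha\sin\pi\alpha)-\ell+\alpha-\alpha\log(E/\ell).
\]
Thus $\ell\sqrt{8\alpha N}=E+b(E)+o(1)$. Let $E_n=-\log\Epad_n$, which tends to infinity. Since
$N(e^{-E_n+1/n},\infty)\le n<N(e^{-E_n-1/n},\infty)$, we get
$E_n=\ell\sqrt{8\alpha n}-b(E_n)+o(1)$. In particular $E_n/\ell\sim\sqrt{8\alpha n}$, and the claim
follows on exponentiating.
\end{proof}

The proof of the theorem uses the following lemma, which singles out the optimal mesh ratio.

\begin{lemma}\label{l:psi}
\textup{(a)} $\psi(\tau)\ge\tau$, with equality only at $\tau=2\ell$, and
$\psi(\tau)=\tau+O((\tau-2\ell)^2)$ near that point. Also $\psi(\tau)/(\tau(1+\tau))\to\infty$ as
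$\tau\to0$ and as $\tau\to\infty$.

\textup{(b)} If $S\ge1$ and $K=\lceil S/(2\ell)\rceil$, then $K\psi(S/K)=S+O(1/S)$. The function
$\Psi_0(S)=S+\Psi(S)$ is continuous and nondecreasing, $\Psi_0(0+)=0$, and $0\le\Psi(S)\le C/(1+S)$.
\end{lemma}

\begin{proof}
The function $\log\sinh(e^t)$ is strictly convex. By \eqref{eta},
\[
\sinh^2\sqrt{\tau\eta(\tau)/2}\le\sinh(\tau/2)\sinh\eta(\tau)=1=\sinh^2\ell ,
\]
with equality only if $\tau/2=\eta(\tau)=\ell$. This proves the inequality in (a), and the expansion
follows by smoothness. The limits follow from $\eta(\tau)\sim\log(1/\tau)$ at $0$ and
$\eta(\tau)\sim2e^{-\tau/2}$ at $\infty$.

In (b), $S/K$ lies in $[\ell,2\ell]$ and within $2\ell/K$ of $2\ell$, so the first claim follows from (a).
Since $\psi$ is increasing and $\psi(0+)=0$, the rest follows from $\Psi_0(S)\le\psi(S)$ and
$\Psi_0(S)\le\Psi_0(S+\tau)\le\Psi_0(S)+\psi(\tau)$.
\end{proof}

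\begin{proof}[Proof of Theorem~\ref{t:main}]
It suffices to prove \eqref{main} along sequences with $E\to\infty$ on which either $\kappa$ is bounded
or $\kappa\to\infty$. The latter case includes $\kappa=\infty$.

\smallskip
\emph{Step 1: logarithmic coordinates.}
Given $0<L<\infty$, introduce $s\in[0,L]$ and $v\ge0$ by
\[
1+t(e^L-1)=e^{L-s},\qquad \lambda=\frac{v+1}{v+e^{-L}}\in(1,e^L].
\]
Time meshes correspond bijectively to partitions of $[0,L]$. We renumber the steps in the order of
increasing $s$. Step $j$ is then an interval $[s_j^-,s_j^+]$, with midpoint $s_j$ and length $\tau_j$. Put
$\mu_j=2m_j+1$ and $\eta_j=\eta(\tau_j)$. We have
\begin{equation}\label{lam}
w_j=\log\frac{v+e^{-s_j^-}}{v+e^{-s_j^+}}\le\tau_j,\qquad
\frac v{1+v}\le\frac1\lambda\le v+e^{-L}.
\end{equation}
By \eqref{eta}, $\frac d{dv}\eta(w_j)=\big(e^{-2s_j}+2ve^{-s_j}\cosh(\tau_j/2)+v^2\big)^{-1/2}$.
Integration gives
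\begin{align}
\eta(w_j)&\le\eta_j+ve^{s_j},\label{up}\\
\eta(w_j)&\ge\eta_j+\tfrac12\log(1+2ve^{s_j})\qquad\text{if }\tau_j\le2 .\label{low}
\end{align}
Note that $2\ell<2$. The cost of a step is given by
\begin{equation}\label{cost}
4\ell^2m_j=\psi(\tau_j)\,\mu_j\eta_j-2\ell^2 .
\end{equation}

\smallskip
\emph{Step 2: bounded $\kappa$.}
Fix $L=\log\kappa$. We claim that $4\ell^2N/E\to\Psi_0(L)$.

Take any partition of $[0,L]$ and the least degrees with $\mu_j\eta_j\ge E+\log E$. By
Proposition~\ref{p:two} the error is $O(\eps/E)$, and \eqref{cost} gives
$\limsup4\ell^2N/E\le\sum_j\psi(\tau_j)$.

Conversely, an optimal scheme now has $O(E)$ steps. Taking $v=0$ in \eqref{basic} and using
Proposition~\ref{p:two} gives $\mu_j\eta_j\ge E-C_\kappa$ for all $j$. Fix $m_0$. By \eqref{eta}, the steps with
$m_j<m_0$ are exponentially short in $E$, so their total length tends to zero. The other steps satisfy
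$4\ell^2m_j\ge(1-1/m_0)\psi(\tau_j)(E-C_\kappa)$. Since $\Psi_0$ is continuous and $m_0$ is arbitrary, the
claim follows.

Both $N$ and $\Psi_0$ are monotone in $L$, and $\Psi_0$ is continuous with $\Psi_0(0+)=0$. The convergence
is therefore uniform for bounded $L$. For such $L$ the integral in \eqref{main} is $LE+O(\log E)$,
and \eqref{main} follows.

\smallskip
From now on $\kappa\to\infty$, so that $E\Psi(S)=o(E)$. Put $T=E^{1/3}$ and $D(s)=E-\alpha s$. For a step on
which $D\ge\alpha T/2$, define
\[
\xi_j=\mu_j\eta_j-Y(s_j),\qquad \nu_j=\frac{e^{s_j}D(s_j)}{\ell},\qquad
\Delta_j=4\ell^2m_j-\int_{s_j^-}^{s_j^+}(Y-\ell)\,ds .
\]
The definition of $Y$ gives
\begin{equation}\label{key}
2\sin(\pi\alpha)\,e^{-\mu_j\eta_j}=\frac{\eps}{M_\alpha}\,e^{-\xi_j}\nu_j^\alpha .
\end{equation}
For bounded $\tau_j$, \eqref{cost} and the midpoint rule give
\begin{equation}\label{Delta}
\Delta_j=(\psi(\tau_j)-\tau_j)\mu_j\eta_j+\tau_j\xi_j+\ell(\tau_j-2\ell)+O(T^{-2}).
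\end{equation}

\smallskip
\emph{Step 3: the upper bound.}
Fix $\zeta\in(0,1)$ and let $L=\min\{\log\kappa,(E+\log E)/\alpha\}$. We build the partition in two blocks.

The first block starts at $s=0$ and continues as long as the next left endpoint $s_j^-$ is less than $L-T$.
Let $\mu_j$ be an odd integer nearest to $Y(s_j^-)/\ell$, and define $\tau_j$ by
\[
\mu_j\,\eta(\tau_j)=Y(s_j^-+\ell)+\zeta .
\]
On this block $D\ge\alpha T/2$, and
\[
\tau_j=2\ell+O(1/D(s_j)),\qquad \xi_j=\zeta+O(1/T),\qquad \mu_j=(1+o(1))D(s_j)/\ell .
\]
Lemma~\ref{l:psi}(a) and \eqref{Delta} give $\Delta_j=\zeta\tau_j+O(1/T)$. There are $O(E)$ steps, so
$\sum_j\Delta_j\le C\zeta E+o(E)$.

Let $s_*$ be the end of the first block, with $s_*=0$ if $L\le T$. Put $T_*=L-s_*$. Then $s_*\le S$,
$T_*\le T$, $T_*\to\infty$ and $D(s_*)\ge\alpha T/2$. The second block divides $[s_*,L]$ into
$\lceil T_*/(2\ell)\rceil$ equal steps, with the least degree for which $\mu_j\eta_j\ge D(s_*)+2\log E$. By
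\eqref{cost} and Lemma~\ref{l:psi}(b), on this block
\[
4\ell^2\sum_jm_j\le\big(T_*+O(1/T_*)\big)\big(D(s_*)+O(\log E)\big)=T_*D(s_*)+o(E).
\]
Also $T_*D(s_*)=\int_{s_*}^S(Y-\ell)\,ds+O(T^2)$. Here we used that $S<L$ implies $D(s_*)\le\alpha T$.
Altogether the number $n$ of solves satisfies
\begin{equation}\label{count}
4\ell^2n\le\int_0^S(Y-\ell)\,ds+C\zeta E+o(E).
\end{equation}

It remains to bound the error. Write $\Lambda=\Lambda_1+\Lambda_2$ according to the blocks. All estimates
below are uniform in $v\ge0$. For a step of the second block, Proposition~\ref{p:two}, \eqref{lam} and
\eqref{low} give $g_{m_j}(w_j)\le CE^{-2}$ and
\[
\lambda^{-\alpha}g_{m_j}(w_j)\le C(v+e^{-s_j})^\alpha(1+2ve^{s_j})^{-3/2}e^{-\mu_j\eta_j}
\le Ce^{-\alpha s_*-D(s_*)}E^{-2}=C\eps E^{-2}.
\]
Hence $\Lambda_2=o(1)$ and $\lambda^{-\alpha}\Lambda_2=o(\eps)$.

For the first block, \eqref{key} gives
$\Lambda_1\le C\eps\sum_j\nu_j^\alpha\le C\eps E^\alpha e^{\alpha(L-T)}$. Thus
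$e^{-\alpha L}\Lambda_1=o(\eps)$, and $\Lambda_1=o(1)$ because $\eps e^{\alpha L}\le E$. Next put
$z_j=\mu_je^{s_j}v=(1+o(1))\nu_jv$. By Proposition~\ref{p:two}, \eqref{low} and \eqref{key},
\[
v^\alpha\Lambda_1\le(e^{-\zeta}+o(1))\frac{\eps}{M_\alpha}
\sum_jz_j^\alpha\Big(1+\frac{2z_j}{\mu_j}\Big)^{-\mu_j/2}.
\]
For $v>0$ we have $z_{j+1}/z_j\to q$ and $\mu_j\to\infty$, uniformly in $j$. Each summand is at most
$z_j^\alpha/(1+z_j)$. So the terms with $z_j\notin[1/A,A]$ have an arbitrarily small sum when $A$ is large.
The other terms are bounded in number, and each is within $o(1)$ of the corresponding term of a series
$\sum_k(uq^k)^\alpha e^{-uq^k}$. The sum is therefore at most $M_\alpha+o(1)$.

Since $\lambda^{-\alpha}\le v^\alpha+e^{-\alpha L}$ and $\Lambda=o(1)$, we conclude that
$\calE(\lambda)\le(e^{-\zeta}+o(1))\eps$ on $[1,e^L]$. If $\kappa>e^L$, then $e^{-\alpha L}=\eps/E$, and
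\eqref{basic} gives $\calE(\lambda)\le R(e^L)=o(\eps)$ for $\lambda\ge e^L$. So the error on $[1,\kappa]$ is at
most $\eps$ for large $E$. As $\zeta$ is arbitrary, \eqref{count} proves the upper bound.

\smallskip
\emph{Step 4: the lower bound for a single step.}
Take any Pad\'e scheme with error at most $\eps$ on $[1,\kappa]$. Now let
$L=\min\{\log\kappa,E/\alpha-T\}$, so that $D\ge\alpha T$ on $[0,L]$. Since
$\int_L^S(Y-\ell)\,ds=O(T^2)$, it suffices to prove $\sum_j\Delta_j\ge-o(E)$.

Write $D_j=D(s_j)$ and take $v=e^{-s_j}\min\{\eta_j,1\}/D_j\le1$. By \eqref{basic}, \eqref{lam}, \eqref{up}
and Proposition~\ref{p:two},
\[
\eps\ge c\,v^\alpha\exp\big(-\mu_j\eta_j(1+1/D_j)\big).
\]
Since $\min\{\eta_j,1\}\ge e^{-\tau_j/2}$, taking logarithms gives
\begin{equation}\label{single}
\mu_j\eta_j\ge D_j-\alpha\log D_j-\alpha\tau_j/2-C .
\end{equation}
As $D_j-\alpha\tau_j/2=D(s_j^+)\ge\alpha T$ and $\log D_j\le\log E$, for large $E$ this implies
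\begin{equation}\label{crude}
\mu_j\eta_j\ge\tfrac12D(s_j^+)\ge\frac{D_j}{2(1+\tau_j)} .
\end{equation}

Fix a small $\theta>0$. Call step $j$ \emph{good} if $|\tau_j-2\ell|\le\theta$ and $\xi_j\le1/\theta$, and
\emph{bad} otherwise. We claim that, for large $E$,
\begin{equation}\label{bad}
\Delta_j\ge\tau_j/(2\theta)\qquad\text{for every bad step.}
\end{equation}
Suppose first that $\psi(\tau_j)\ge6\tau_j(1+\tau_j)$. Since $m_j\ge\mu_j/3$, \eqref{crude} gives
$4\ell^2m_j\ge\frac23\psi(\tau_j)\mu_j\eta_j\ge2\tau_jD_j$. As $Y-\ell\le D$ for large $E$, we get
$\Delta_j\ge\tau_jD_j\ge\alpha T\tau_j$.

Otherwise, by Lemma~\ref{l:psi}(a), $\tau_j$ lies in a fixed compact subset of $(0,\infty)$. Then
\eqref{Delta} applies, and $\xi_j\ge-C$ by \eqref{single}. If $|\tau_j-2\ell|>\theta$, the first term of
\eqref{Delta} is at least $c_\theta T$ and the others are bounded below. If $|\tau_j-2\ell|\le\theta$ and
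$\xi_j>1/\theta$, then $\Delta_j\ge\tau_j/\theta-\ell\theta-o(1)$. This proves \eqref{bad}.

For a good step put $c_j=e^{-\xi_j}$. Then $c_j\le C$, with $C$ independent of $\theta$. Since
$\xi_j\ge1-c_j$, \eqref{Delta} gives, for large $E$,
\begin{equation}\label{good}
\Delta_j\ge2\ell(1-c_j)-C\theta\qquad\text{for every good step.}
\end{equation}

\smallskip
\emph{Step 5: averaging over neighboring steps.}
We show that the mean of the $c_j$ cannot be much larger than $1$. Let $u$ attain the maximum $M_\alpha$,
and put $p_k=(uq^k)^\alpha e^{-uq^k}/M_\alpha$, so that $\sum_kp_k=1$. Given $\zeta\in(0,1/2)$, choose $I\ge1$
with $\sum_{|k|\le I}p_k\ge1-\zeta$. We shall take $\theta\le\zeta$ small in terms of $\zeta$ and $I$, and then
$E$ large.

Number the good steps consecutively. Their number $G$ is at most $CE$. Split them into runs by cutting
wherever the gap between two consecutive good steps is longer than $\sqrt\theta$, and let $J$ be the number of
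cuts. The gaps are filled by bad steps, so by \eqref{bad} the bad steps contribute at least
$J/(2\sqrt\theta)$ to $\sum_j\Delta_j$.

Suppose that the good step $i$ has at least $I$ steps of its run on each side. For $j=i+k$ with $|k|\le I$,
\[
\nu_j/\nu_i=q^k\big(1+O(I\sqrt\theta)+o(1)\big),\qquad
\mu_je^{s_j}/\nu_j=1+O(\theta)+o(1).
\]
Take $v=u/\nu_i$, which is $O(1/T)$. By \eqref{basic}, \eqref{lam}, \eqref{up}, \eqref{key} and
Proposition~\ref{p:two},
\[
\eps\ge(1-o(1))\frac{\eps}{M_\alpha}\sum_{|j-i|\le I}c_j\,(\nu_jv)^\alpha\exp(-\mu_je^{s_j}v).
\]
For small $\theta$ and large $E$ this yields $\sum_{|k|\le I}p_kc_{i+k}\le1+\zeta$.

Sum this inequality over all such $i$. Each good step with at least $2I$ steps of its run on each side
receives a total coefficient of at least $1-\zeta$. At most $4I(J+1)$ good steps remain. Hence
\[
\sum_{\text{good}}c_j\le\frac{1+\zeta}{1-\zeta}\,G+CI(J+1).
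\]
Together with \eqref{good}, this gives
\[
\sum_j\Delta_j\ge\frac J{2\sqrt\theta}-CI(J+1)-C\zeta G\ge-CI-C\zeta E ,
\]
provided $1/(2\sqrt\theta)\ge CI$. As $\zeta$ is arbitrary, $\sum_j\Delta_j\ge-o(E)$, and the proof is complete.
\end{proof}

\subsection{Two-level scheme with variable weights}
We now turn to \eqref{weighted}. For $\delta=1$, its $j$th step multiplies the component with eigenvalue
$\lambda=1+x$ by
\begin{equation}\label{factor}
\frac{1+a_jx}{1+b_jx},\qquad b_j=t_{j-1}+(1+\alpha)\sigma_jk_j,\qquad a_j=b_j-\alpha k_j .
\end{equation}
With $n$ steps, its error on $[1,\kappa]$ is therefore at least $\Erat_n(\kappa)$. The next theorem shows that
this bound can be attained at the price of one extra solve. The first half of the proof uses the classical
connection between rational interpolation of Markov functions and Gauss quadrature; see \cite{GL,Br}. The second
half realizes the interpolant by time stepping on an increasing mesh.

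\begin{theorem}\label{t:weighted}
Let $n\ge1$ and $1<\kappa\le\infty$. There are a mesh $0=t_0<\dots<t_n=1$ and weights
$\frac\alpha{1+\alpha}<\sigma_j<\frac1{1+\alpha}$, depending only on $\alpha$, $n$ and $\kappa$, for which the
solution of \eqref{weighted} satisfies $\|U_j\|\le\|U_{j-1}\|$ and
\[
\|u_h-U_n\|\le\delta^{-\alpha}\,\Erat_{n-1}(\kappa)\,\|f_h\| .
\]
In particular, the least error on $[1,\infty)$ of \eqref{weighted} with $n$ steps is asymptotic to
$4^{1+\alpha}\sin(\pi\alpha)e^{-2\pi\sqrt{\alpha n}}$.
\end{theorem}

\begin{proof}
Let $r$ be the best approximant of type $(n-1,n-1)$, viewed as an approximant of $z^\alpha$ for
$z=1/\lambda\in[1/\kappa,1]$. Let $d$ be its defect. By the alternation theorem \cite[Chapter V]{Br},
$r-z^\alpha$ has at least $2n-1-d$ zeros in $(1/\kappa,1)$. By Descartes' rule of signs it has at most $2n-1-2d$
positive zeros. So $d=0$, and there are $2n-1$ interpolation points. In the variable $y=1/x$, denote them by
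$y_1,\dots,y_{2n-1}\in(0,\infty)$, and put $\omega(y)=\prod_i(y-y_i)$.

In this variable, $\lambda^{-\alpha}$ equals
\[
F(y)=\Big(\frac y{1+y}\Big)^\alpha
=1-\frac{\sin\pi\alpha}\pi\int_0^1\frac{t^\alpha(1-t)^{-\alpha}}{y+t}\,dt .
\]
Let $P$ be the polynomial of degree at most $2n-2$ that interpolates $F$ at the $y_i$. Newton's remainder formula gives
\[
F(y)=P(y)+\omega(y)\int_0^1\frac{d\varrho(t)}{y+t},\qquad
d\varrho=\frac{\sin\pi\alpha}\pi\,\frac{t^\alpha(1-t)^{-\alpha}}{\prod_i(y_i+t)}\,dt .
\]
Define $R_k$ by replacing this integral with the $k$-point Gauss rule for $\varrho$, the rule being zero for $k=0$.
For $y\ge0$,
\begin{equation}\label{gauss}
F(y)-R_k(y)=\omega(y)\min\Big\{\int_0^1\frac{\phi(t)^2}{y+t}\,d\varrho(t):\ \deg\phi\le k,\ \phi(-y)=1\Big\}.
\end{equation}
Indeed, the rule integrates the polynomial $(1-\phi^2)/(y+t)$ exactly. Its value on $\phi^2/(y+t)$ is nonnegative,
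and is zero when $\phi$ vanishes at the nodes.

By \eqref{gauss}, $F-R_k=O(y^{2n-2-2k})$ as $y\to\infty$. Thus $R_{n-1}$ is bounded at infinity and is of type
$(n-1,n-1)$. It agrees with $r$ at $2n-1$ points, so $R_{n-1}=r$. The minimum in \eqref{gauss} is nonincreasing in $k$.
Hence $|F-R_n|\le|F-r|$ for $y\ge0$.

It remains to write $R_n$ as a product of factors \eqref{factor}. We have $R_n=1-\alpha/y+O(y^{-2})$ at infinity. The
poles are $-b_j$, where $0<b_1<\dots<b_n<1$ are the Gauss nodes. The residues are negative because $\omega<0$ on
$(-\infty,0]$. Also $R_n(0)>F(0)=0$ by \eqref{gauss}. It follows that
\[
R_n(y)=\prod_{j=1}^n\frac{y+a_j}{y+b_j},\qquad 0<a_1<b_1<\dots<a_n<b_n<1,\qquad
\sum_j(b_j-a_j)=\alpha .
\]
Put $k_j=(b_j-a_j)/\alpha$. These steps add up to $1$ and define the mesh. Define $\sigma_j$ by \eqref{factor}. Then
$U_n=R_nf_h$ on each eigenspace, which proves the error bound. Since $0<a_j<b_j$, each step is a contraction.

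The bounds on $\sigma_j$ are equivalent to $t_{j-1}<a_j$ and $b_j<t_j$. Let $\chi$ be the indicator function of
$\bigcup_j[a_j,b_j]$, and let $H(t)=\int_0^t(\alpha-\chi)$. Then $H(0)=H(1)=0$, and
\[
\log\frac{R_n(y)}{F(y)}=\int_0^1\frac{H(t)}{(y+t)^2}\,dt
=\int_0^\infty se^{-ys}\int_0^1e^{-st}H(t)\,dt\,ds .
\]
The left side vanishes at all $y_i$. A nontrivial Laplace transform has no more real zeros than its density has sign
changes \cite[Part V, Chapter 1]{PS}. Applying this twice shows that $H$ has at least $2n-1$ sign changes. But $H$ is linear
between consecutive points of $0,a_1,b_1,\dots,b_n,1$, and $H(a_1)>0$. So $H(a_j)>0>H(b_j)$ for all $j$. Since
$H(a_j)=\alpha(a_j-t_{j-1})$ and $H(b_j)=\alpha(b_j-t_j)$, the bounds follow.

The last assertion follows from \eqref{stahl}, which gives $\Erat_{n-1}(\infty)\sim\Erat_n(\infty)$.
\end{proof}

Unlike the Pad\'e schemes above, this mesh and these weights are not given in closed form. They are computed from the
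interpolation points of the scalar best approximant, and depend on $\calA_h$ only through $\kappa$.

\section{Finite element approximation and non-symmetric operators}\label{s:fem}

Suppose that the spatial discretization satisfies $\|u-u_h\|=O(h^{2s})$ for some $s>0$. Conditions for this are given in
\cite[Theorem 4.3]{BP}. Choose $\eps=h^{2s}$. By Theorem~\ref{t:main} with $\kappa=\infty$, a Pad\'e scheme gives
$\|u-U_K\|=O(h^{2s})$ with
\[
(1+o(1))\,\frac{s^2}{2\alpha\ell^2}\,\log^2(1/h)
\]
solves. Scheme \eqref{weighted} does so with $(1+o(1))s^2\log^2(1/h)/(\pi^2\alpha)$ solves. Neither count involves the
largest eigenvalue of $\calA_h$.

The bounds for Pad\'e schemes also hold for non-symmetric problems, such as those with convection. In the next theorem
$V_h$ is complexified.

\begin{theorem}\label{t:sector}
Let the numerical range of $\calB=\calA_h-\delta\calI$ lie in the sector $|\arg z|\le\vartheta$, where $\vartheta<\pi/2$.
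Then every Pad\'e scheme satisfies
\[
\|u_h-U_K\|\le\frac{1+\sqrt2}{(\delta\cos\vartheta)^{\alpha}}\,
\sup_{\lambda\ge1}\calE(\lambda)\,\|f_h\| .
\]
Hence the optimal order on this class of operators is again $n^{-\alpha/2}(\sqrt2-1)^{\sqrt{8\alpha n}}$, and it is
$K^{-2m}$ for a fixed degree $m$.
\end{theorem}

\begin{proof}
Let $\delta=1$ and regard $\Lambda$ as a function of $y=1/x$. By \eqref{rep} and Proposition~\ref{p:der},
\[
-\Lambda'(y)=\sum_j\frac{\alpha k_j}{(y+t_{j-1})(y+t_j)\,\Pi_{m_j}},
\]
where $\Pi_{m_j}$ is evaluated at $X=(2y+t_{j-1}+t_j)/k_j$. Each term is a positive constant divided by a product of factors
$y+t$ with $t\in[0,1]$. Also $\Lambda(\infty)=0$. Integration along a horizontal ray therefore gives
$|\Lambda(y)|\le\Lambda(\operatorname{Re}y)$ for $\operatorname{Re}y>0$.

If $x\ne0$ lies in the sector, then so does $y$. With $y_0=\operatorname{Re}y$ we obtain
\[
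|\calE(1+x)|\le\Big|\frac y{1+y}\Big|^\alpha\big(e^{\Lambda(y_0)}-1\big)
\le(\cos\vartheta)^{-\alpha}\,\calE(1+1/y_0).
\]
By the theorem of Crouzeix and Palencia \cite{CP}, $\|\varphi(\calB)\|\le(1+\sqrt2)\sup|\varphi|$ for every $\varphi$
holomorphic near the numerical range of $\calB$, the supremum being taken over that range. We apply this to
$\varphi(x)=\calE(1+x)$. The upper bounds then follow from Corollary~\ref{c:main} and Theorem~\ref{t:graded}. The lower
bounds hold because the class contains the symmetric operators.
\end{proof}

\section{Conclusions}

We have determined the optimal cost of Pad\'e time stepping over all increasing meshes and all degrees, uniformly in the
condition number. With a fixed degree, a graded mesh gives the full order without a logarithm. With variable degrees, the
optimal error is root-exponential in the number of solves, and its exact asymptotics are given by
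Corollary~\ref{c:main}. For unbounded spectra, the best Pad\'e scheme needs asymptotically $\pi^2/(2\ell^2)\approx6.35$ times
as many solves as best rational approximation. Variable weights in the two-level scheme close this gap to within one solve.

\end{document}
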